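\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bt}{\mathbf t}
\newcommand{\NN}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hardy spaces on tube domains over convex cones]{Characterizations of Hardy spaces on tube domains over convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holomorphic Hardy spaces on tube domains over polyhedral cones are characterized by non-tangential maximal, area and $g$-functions. We extend these characterizations, for all $0<p<\infty$, to every convex cone whose extreme rays define a directional maximal operator bounded on some $L^r$, $r<\infty$. This condition is necessary and sufficient for the maximal inequality to hold with a constant independent of $p$. When the extreme rays contain a continuum, as for the light cone, we construct a bounded holomorphic function which has no unrestricted limit at almost every point of the Shilov boundary. It follows that, for each $p$, a semialgebraic cone admits the maximal characterization of $H^p$ if and only if it is polyhedral. We also exhibit a cone which admits it exactly for $p\ge2$.
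\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the upper half-plane, membership of a holomorphic function in $H^p$, $0<p<\infty$, can be read off from its non-tangential maximal function, its area function or its $g$-function \cite{Cal,FS}. Malliavin and Malliavin \cite{MM} and Gundy and Stein \cite{GS} carried this theory to the bidisc, where the variables may approach the boundary at unrelated rates.

Tube domains are the natural next case. Throughout, $\Omega\subset\R^n$ is a nonempty open convex cone whose closure contains no line, $\Omega^*$ is its closed dual cone, and $T_\Omega=\R^n+i\Omega$. The space $H^p(T_\Omega)$ consists of the holomorphic functions with
\[
\|F\|_{H^p}:=\sup_{y\in\Omega}\|F(\cdot+iy)\|_{L^p(\R^n)}<\infty .
\]
Such functions have boundary limits almost everywhere when $y\to0$ \emph{restrictedly}, that is, inside a closed subcone of $\Omega\cup\{0\}$; see \cite{SWW} and \cite[Chapter III]{SW}. The multi-parameter theory concerns \emph{unrestricted} approach, in which $y$ ranges over all of $\Omega$. Stein and N.~J.~Weiss \cite{SN} used the Nikodym set to show that Poisson integrals of bounded functions can fail to converge unrestrictedly in higher rank; see also the survey \cite{St70}. Their construction does not produce holomorphic functions.

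Recently Fu, Grafakos, Wang and Wu \cite{FGWW} proved the unrestricted maximal, area and $g$-function characterizations of $H^1(T_\Omega)$ for polyhedral cones with generators in general position. Calzi \cite{Cz} completed the corresponding real-variable theory for $0<p\le1$, observed that the theorem of \cite{FGWW} extends to that range, and indicated how to treat $p>1$. Related twisted Hardy spaces are studied in \cite{FLLWW,LLWW}. The arguments of \cite{FGWW,Cz} use one parameter for each generator of the cone. In this paper we ask what happens when there are infinitely many extreme rays.

For $\beta\ge0$, define the \emph{non-tangential maximal function} by
\[
\NN^\beta(F)(x):=\sup\{|F(x+\beta w+iy)|:\ y+w\in\Omega,\ y-w\in\Omega\}.
\]
Thus $\NN^0(F)(x)=\sup_{y\in\Omega}|F(x+iy)|\le \NN^\beta(F)(x)$. To define square functions, fix any $e_1,\dots,e_m\in\overline\Omega\setminus\{0\}$ which span $\R^n$. Put $\pi(\bt)=\sum_jt_je_j$, $D=\partial_{e_1}\cdots\partial_{e_m}$ and $\bt\,d\bt=\prod_jt_j\,dt_j$, and let $R(\bt)=\{\pi(\mathbf s):|s_j|<t_j\}$ be the twisted rectangle of \cite{FGWW}. With $F_y(z)=F(z+iy)$, $y\in\Omega$, let
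\begin{align*}
g(F_y)(x)^2&:=\int_{\R_+^m}|DF_y(x+i\pi(\bt))|^2\,\bt\,d\bt,\\
S(F_y)(x)^2&:=\int_{\R_+^m}\int_{R(\bt)}|DF_y(x+x'+i\pi(\bt))|^2\,\frac{dx'}{|R(\bt)|}\,\bt\,d\bt .
\end{align*}
The \emph{area function} and the \emph{$g$-function} of $F$ are
\[
\mathbb S(F):=\sup_{y\in\Omega}S(F_y),\qquad \mathbb G(F):=\sup_{y\in\Omega}g(F_y).
\]
We say that $F$ \emph{vanishes at infinity} if, for all $x\in\R^n$ and $y_0\in\Omega$, $F(x+iy)\to0$ as $|y|\to\infty$ in $y_0+\Omega$.

Fix $\tau$ in the interior of $\Omega^*$. Let $K=\{y\in\overline\Omega:\tau\cdot y=1\}$, and let $E$ be the set of extreme points of this compact convex set. For $v\in\R^n$ and $V\subset\R^n$ put
\[
M_vf(x):=\sup_{a\le0\le b,\ a<b}\frac1{b-a}\int_a^b|f(x+sv)|\,ds,\qquad M_Vf:=\sup_{v\in V}M_vf .
\]
Our condition on the cone is the following.
\begin{itemize}
\item[(M)] For some $1<r<\infty$, the operators $M_V$, with $V\subset E$ finite, are uniformly bounded on $L^r(\R^n)$.
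\end{itemize}

\begin{thm}\label{thm:equiv}
Suppose that $\Omega$ satisfies \textup{(M)}, and let $0<p<\infty$ and $\beta\ge0$. For a holomorphic function $F$ on $T_\Omega$, the following are equivalent:
\begin{enumerate}
\item $F\in H^p(T_\Omega)$;
\item $\NN^\beta(F)\in L^p(\R^n)$;
\item $F$ vanishes at infinity and $\mathbb S(F)\in L^p(\R^n)$;
\item $F$ vanishes at infinity and $\mathbb G(F)\in L^p(\R^n)$.
\end{enumerate}
In that case $\|F\|_{H^p}\approx\|\NN^\beta(F)\|_p\approx\|\mathbb S(F)\|_p\approx\|\mathbb G(F)\|_p$.
\end{thm}

\begin{rem}\label{rem:one}
\textup{(1)} Every polyhedral cone satisfies \textup{(M)}. If $e_1,\dots,e_m$ generate $\Omega$, our three functions are those of \cite{FGWW}, up to constant factors (see Section \ref{sec:proof}). So Theorem \ref{thm:equiv} contains \cite[Theorem 1.2]{FGWW} and its extension in \cite{Cz}, without the general position hypothesis.

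\textup{(2)} Condition \textup{(M)} also holds for the cone generated by $(1,2^{-j},4^{-j})$, $j\ge0$, by \cite{NSW}. More generally, it holds whenever $E$ is a finite union of sets which are lacunary of finite order in the sense of \cite{PR}.

\textup{(3)} If the suprema over $y$ are taken outside the $L^p$ norms, then \textup{(1)}, \textup{(3)} and \textup{(4)} are equivalent for every cone; see Section \ref{sec:LP}.
\end{rem}

On the half-plane, the $p$-th power of the maximal inequality holds with a constant independent of $p$. For the inequality in this form, (M) is exactly the right condition.

\begin{thm}\label{thm:uniform}
A cone $\Omega$ satisfies \textup{(M)} if and only if there is a constant $A$, independent of $p$, such that for all $0<p<\infty$
\begin{equation}\label{eq:max}
\int_{\R^n}\NN^0(F)^p\,dx\le A\|F\|_{H^p}^p,\qquad F\in H^p(T_\Omega).
\end{equation}
\end{thm}

This leaves open the possibility that a cone such as the light cone satisfies \eqref{eq:max} for some values of $p$. Our main construction rules this out in a strong way: even Fatou's theorem for bounded functions fails.

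\begin{thm}\label{thm:fatou}
Suppose that $E$ has a connected subset with more than one point. Then there is a bounded holomorphic function $G$ on $T_\Omega$ such that, for almost every $x\in\R^n$, $|G(x+iy)|$ has no limit as $y\to0$ in $\Omega$. Moreover, for every $0<p<\infty$ there is $F\in H^p(T_\Omega)$ with $\NN^0(F)\notin L^p(\R^n)$.
\end{thm}

The theorem applies to the light cone in $\R^n$, $n\ge3$, and to the cones of positive definite matrices of size at least two. We are not aware of an earlier holomorphic example on these domains. For semialgebraic cones, which include all symmetric cones, we obtain a complete answer for each exponent.

\begin{cor}\label{cor:semi}
Let $\Omega$ be semialgebraic, $0<p<\infty$ and $\beta\ge0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega$ is polyhedral;
\item[(b)] $\NN^\beta(F)\in L^p(\R^n)$ for every $F\in H^p(T_\Omega)$;
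\item[(c)] for every bounded holomorphic $G$ on $T_\Omega$, the limit of $G(x+iy)$ as $y\to0$ in $\Omega$ exists for almost every $x$.
\end{enumerate}
\end{cor}

For general cones the answer can depend on the exponent.

\begin{thm}\label{thm:two}
There is a cone in $\R^4$ with the following property: for every $\beta\ge0$, conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:equiv} are equivalent if and only if $p\ge2$.
\end{thm}

\begin{rem}
We do not classify all cones for a single fixed $p$. Theorem \ref{thm:two} shows that \textup{(M)} is not necessary when $p\ge2$, and we do not know whether it is necessary when $p<2$. Our negative results concern the maximal function only.
\end{rem}

Let us describe the proofs. Theorem \ref{thm:equiv} combines Carath\'eodory's theorem with an iteration of one-variable Hilbert space valued estimates, a device already used in \cite{FGWW,Cz}. The necessity of (M) comes from an analogue of Meyer's lemma \cite{F}, followed by the Tauberian argument of Hagelstein and Stokolos \cite{HS}. Meyer's lemma gives no obstruction for $p\ge2$, so Theorem \ref{thm:fatou} needs a different mechanism.

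We arrange extreme rays in a ternary tree of depth $J$ and attach a wave of amplitude about $1/J$ to each node. The waves are supported according to a critical branching process, so their sum has mean square about $1/J$. At most points of the slab $|\tau\cdot x|\le\eta$, one can choose a branch along which the waves add up to a constant. With two children per node, the natural construction needs $\eta\lesssim1/J$, and nothing is gained. With three children, a rhombille tiling allows $\eta\approx J^{-1/2}$. Branching processes were used for Kakeya sets by Bateman and Katz \cite{BK}, and the multiscale surfaces of Naor and Young \cite{NY} suggested looking for this quadratic gain. To keep the real part of the sum positive, we truncate with outer functions, in the spirit of Bourgain \cite{Bo}.

Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:max} treats the maximal function and proves Theorem \ref{thm:uniform}. Section \ref{sec:LP} treats the square functions, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:equiv}. Theorems \ref{thm:fatou} and \ref{thm:two} are proved in Sections \ref{sec:fatou} and \ref{sec:two}.

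\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson integrals along lines and boundary growth}
Let $P_t$ be the Poisson kernel on $\R$. For $\zeta=s+it$, $t>0$, put
\[
P_{\zeta,v}f(x):=\int_\R f(x+uv)P_t(s-u)\,du,
\]
and let $P_{0,v}$ be the identity. The symbol of $P_{\zeta,v}$ equals $e^{2\pi i\zeta\,v\cdot\xi}$ where $v\cdot\xi\ge0$, and
\begin{equation}\label{eq:PM}
|P_{\zeta,v}f|\le C_\beta M_vf\qquad\text{if }|s|\le\beta t .
\end{equation}
Let $\mathcal A$ be the class of bounded continuous functions on $\overline{T_\Omega}$ which are holomorphic in $T_\Omega$. In Propositions \ref{prop:basic}, \ref{prop:suff} and \ref{prop:LP}, functions may take values in a separable Hilbert space, and the constants do not depend on that space.

\begin{prop}\label{prop:basic}
\textup{(1)} If $F\in\mathcal A$, $z\in\overline{T_\Omega}$, $v\in\overline\Omega$ and $q,t>0$, then
\begin{equation}\label{eq:sub}
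|F(z+(s+it)v)|^q\le\int_\R|F(z+uv)|^qP_t(s-u)\,du .
\end{equation}
Consequently $\|F\|_{H^p}=\|F\|_{L^p(\R^n)}$.

\textup{(2)} If $F\in H^p(T_\Omega)$ and $y_0\in\Omega$, then
\[
|F_{y_0}(x+iy)|^p\le C(y_0)(1+|y|)^{-1}\|F\|_{H^p}^p,\qquad y\in\overline\Omega .
\]
In particular $F_{y_0}\in\mathcal A$, $F$ vanishes at infinity, and $H^p(T_\Omega)$ is complete.
\end{prop}

\begin{proof}
(1) The function $\zeta\mapsto|F(z+\zeta v)|^q$ is bounded and continuous on the closed half-plane and subharmonic inside. This gives \eqref{eq:sub}. Integrating in $x$ gives $\|F(\cdot+iv)\|_p\le\|F\|_{L^p(\R^n)}$, and Fatou's lemma gives the reverse inequality for the supremum.

(2) Let $B\subset\C^n$ be a ball about $0$ with $y_0+\im B\subset\Omega$. By subharmonicity,
\[
|F_{y_0}(x+iy)|^p\le C\int_B|F_{y_0}(x+w+iy)|^p\,dw\le C\|F\|_{H^p}^p .
\]
Hence $F_{y_0}\in\mathcal A$ for every $y_0\in\Omega$. Now apply \eqref{eq:sub} to the integrand, with $v=y$ and $s+it=i$. The result is at most $C\int_B\int_\R|F_{y_0}(x+w+uy)|^p\,du\,dw\le C|y|^{-1}\|F\|_{H^p}^p$.
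\end{proof}

Fix a basis $\eta_1,\dots,\eta_n$ of $\R^n$ contained in $\Omega^*$, and put
\[
\Psi(z):=\prod_{l=1}^n\exp\big(1-(1-i\eta_l\cdot z)^{1/2}\big).
\]
Then $\Psi\in\mathcal A$ has no zeros, $\Psi(0)=1$, and $|\Psi(x+iy)|\le\min(1,Ce^{-c|x|^{1/2}})$ on $\overline{T_\Omega}$.

\begin{prop}\label{prop:baire}
Fix $p$, and suppose that $\NN^0(F)\in L^p$ for every $F\in H^p(T_\Omega)$. Then \eqref{eq:max} holds for this $p$ with some $A$, and statement \textup{(c)} of Corollary \ref{cor:semi} holds.
\end{prop}

\begin{proof}
The sets $\{F:\|\NN^0(F)\|_p\le k\}$ are closed in $H^p$ by Fatou's lemma. Baire's theorem therefore gives \eqref{eq:max}.

Let $G$ be bounded and holomorphic, put $H=\Psi G$, and fix $y_*\in\Omega$. By the one-variable Fatou theorem and Fubini's theorem, $H(x+i\varepsilon y_*)$ converges for almost every $x$ as $\varepsilon\to0$. It also converges in $L^p$, by domination. By Proposition \ref{prop:basic}, $H_{\varepsilon y_*}$ is then Cauchy in $H^p$, and its limit is $H$. The oscillation of $H(x+iy)$ as $y\to0$ is at most $2\NN^0(H-H_{\varepsilon y_*})(x)$. By \eqref{eq:max} it vanishes almost everywhere.
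\end{proof}

\subsection{Frequencies attached to an extreme ray}
A vector $\xi$ is interior to $\Omega^*$ exactly when $\xi\cdot y>0$ on $K$. The next lemma is a form of Herv\'e's criterion for extreme points \cite[Section 3]{Ph}.

\begin{lem}\label{lem:cap}
Let $v\in E$, let $V$ be a neighborhood of $v$ in $K$, and let $a\ge0$ and $L,\varepsilon>0$. Suppose that $\mathcal Z\subset\R^n$ is finite and $\zeta\cdot v\ge-a$ for all $\zeta\in\mathcal Z$. Then there is $\xi\in\R^n$ with $\xi\cdot v<a+\varepsilon$ such that, for all $\zeta\in\mathcal Z\cup\{0\}$,
\[
(\xi+\zeta)\cdot y>0\ \text{ on }K,\qquad(\xi+\zeta)\cdot y>L\ \text{ on }K\setminus V .
\]
\end{lem}

\begin{proof}
Choose a continuous $\kappa\ge0$ on $K$ with $\kappa(v)=0$ and $\kappa=1$ off $V$. Put $\phi(y)=L\kappa(y)+\max_{\zeta\in\mathcal Z\cup\{0\}}(-\zeta\cdot y)$, so that $\phi(v)\le a$. The convex hull of the graph of $\phi$ is compact. Since $v$ is extreme, the only point of this hull over $v$ is $(v,\phi(v))$. A hyperplane which strictly separates $(v,a+\varepsilon)$ from the hull is therefore the graph of an affine function that exceeds $\phi$ on $K$ and is less than $a+\varepsilon$ at $v$. On $\{\tau\cdot y=1\}$ this function has the form $\xi\cdot y$.
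\end{proof}

\section{The maximal function characterization}\label{sec:max}

\subsection{Sufficiency of condition (M)}
Suppose that $y\pm w\in\Omega$. By Carath\'eodory's theorem, each of these two vectors is a nonnegative combination of $n$ points of $E$. Since $\beta w+iy=\frac{\beta+i}2(y+w)+\frac{-\beta+i}2(y-w)$, we can write
\begin{equation}\label{eq:cara}
\beta w+iy=\sum_{k=1}^{2n}\zeta_kv_k,\qquad v_k\in E,\quad\zeta_k\in[0,\infty)\cdot(\pm\beta+i).
\end{equation}

\begin{prop}\label{prop:suff}
If \textup{(M)} holds, then $\int\NN^\beta(F)^p\le A\|F\|_{H^p}^p$ for all $0<p<\infty$, where $A$ depends only on $\Omega$ and $\beta$.
\end{prop}

\begin{proof}
If $f\ge0$ is lower semicontinuous, so is $(x,v)\mapsto M_vf(x)$. Hence $M_Ef$ is lower semicontinuous and equals the supremum over a countable dense subset of $E$. By (M), $\|M_Ef\|_r\le C\|f\|_r$ for such $f$.

Let $F\in\mathcal A$ and $q=p/r$. Using \eqref{eq:cara}, and then \eqref{eq:sub} and \eqref{eq:PM} $2n$ times, we get
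\[
\NN^\beta(F)^q\le C_\beta^{2n}M_E^{2n}\big(|F|^q|_{\R^n}\big).
\]
Taking $L^r$ norms proves the claim for $F\in\mathcal A$. In general, apply this to $F_y$, let $y\to0$, and use Fatou's lemma.
\end{proof}

\subsection{A vector-valued inequality}
Write $\mathbb T_L=\R^n/L\mathbb Z^n$.

\begin{prop}\label{prop:meyer}
Suppose that \eqref{eq:max} holds for some $0<p\le2$, with constant $A$. Let $v_1,\dots,v_N\in E$ be distinct, and let $\phi_j>0$ be functions on $\mathbb T_L$ with $\log\phi_j\in L^\infty$. Then
\begin{equation}\label{eq:meyer}
\int_{\mathbb T_L}\max_j\sup_{t>0}\exp\big(P_{it,v_j}\log\phi_j\big)\le A\int_{\mathbb T_L}\Big(\sum_j\phi_j^{2/p}\Big)^{p/2}.
\end{equation}
\end{prop}

\begin{proof}
By monotone convergence we may restrict $t$ to a finite set $T$. Passing to Fej\'er means, we may then assume that $u_j=\log\phi_j$ is a real trigonometric polynomial. Let $h_j$ have Fourier coefficients $(1+\operatorname{sgn}(\zeta\cdot v_j))\hat u_j(\zeta)$, and extend it to an entire function. Then $\re h_j(x+itv_j)=P_{it,v_j}u_j(x)$ for $t\ge0$.

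Given $\delta>0$, let $f_j$ be a partial sum of the series for $\exp(h_j/p)$, with error at most $\delta$ at all points $x+itv_j$, $t\ge0$. Its frequencies satisfy $\zeta\cdot v_j\ge0$. Lemma \ref{lem:cap} gives $\xi_j$ with $\xi_j\cdot v_j<\delta$ such that $e^{2\pi i\xi_j\cdot z}f_j(z)$ has its frequencies in $\Omega^*$ and has modulus at most $\delta$ when $\im z=tv_l$, $t\in T$, $l\ne j$.

Let $H(z)=\sum_j\pm e^{2\pi i\xi_j\cdot z}f_j(z)$. For every choice of signs and every $t\in T$,
\[
|H(x+itv_j)|\ge e^{-2\pi\delta t}\big(\exp(p^{-1}P_{it,v_j}u_j(x))-\delta\big)-N\delta .
\]
Since $p\le2$, the average of $|H(x)|^p$ over the signs is at most $(\sum_j|f_j(x)|^2)^{p/2}$. Both bounds are periodic in $x$.

Apply \eqref{eq:max} to $\Psi(\varepsilon z)H(z)\in\mathcal A$, whose norm is given by Proposition \ref{prop:basic}(1). Average over the signs, multiply by $\varepsilon^n$ and let $\varepsilon\to0$. Each side tends to $\|\Psi\|_p^p$ times the mean of the corresponding periodic function. Letting $\delta\to0$ gives \eqref{eq:meyer}.
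\end{proof}

\subsection{Necessity of condition (M)}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
One direction is Proposition \ref{prop:suff}. For the other, assume \eqref{eq:max} for all $p$, with $A\ge1$. Fix a finite set $V\subset E$. Take all $\phi_j$ equal to $\phi$ in \eqref{eq:meyer} and let $p\to0$. Since $N^{p/2}\to1$,
\begin{equation}\label{eq:geom}
\int_{\mathbb T_L}\max_{v\in V}\sup_{t>0}\exp(P_{it,v}\log\phi)\le A\int_{\mathbb T_L}\phi .
\end{equation}
For an open set $O\subset\R^n$ put $O^*=\{M_V1_O>1/2\}$, an open set containing $O$. We claim that $|O^*|\le\kappa|O|$, where $\kappa$ depends only on $A$.

We may assume that $O$ is bounded and nonempty, so that $O^*$ is bounded. Put $c=1/(4\pi)$. At each point of $O^*$ we have $P_{it,v}1_O\ge c$ for some $v\in V$ and $t>0$, because $P_t\ge1/(2\pi t)$ on $[-t,t]$. Take $L$ large and $k=\lceil L^n/|O^*|\rceil$. On average, $k$ independent random translates of $O^*$ cover a proportion at least $1-1/e$ of $\mathbb T_L$. So some choice covers at least half of it. The union $O'$ of the corresponding translates of $O$ has measure at most $2L^n|O|/|O^*|$. Apply \eqref{eq:geom} with $\phi=1$ on $O'$ and $\phi=\varepsilon<1$ elsewhere. This gives
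\[
\tfrac12\varepsilon^{1-c}\le A\big(2|O|/|O^*|+\varepsilon\big).
\]
The choice $A\varepsilon^c=1/4$ proves the claim.

Now we iterate as in \cite{HS}. Let $I$ be a closed segment parallel to some $v\in V$ and not contained in $O^*$. Every component of $I\cap O^*$ has an endpoint outside $O^*$, so at most half of its length lies in $O$. Hence $|I\cap O|\le\frac12|I\cap O^*|$. It follows that
\[
\{M_V1_O>2^{-k-1}\}\subset\{M_V1_{O^*}>2^{-k}\},\qquad k\ge1,
\]
and so $|\{M_V1_O>2^{-k}\}|\le\kappa^k|O|$. By outer regularity the same holds for measurable sets. This is a restricted weak type estimate with a finite exponent, uniform in $V$. Interpolation with $L^\infty$ gives (M).
\end{proof}

\section{The Littlewood--Paley $g$-function and the area function}\label{sec:LP}

In this section $\Omega$ is arbitrary. Let $\nu_0$ be the measure $t\,dt$ on the ray $\{it:t>0\}$, and let $\nu_1$ be area measure on $\{s+it:|s|<2t\}$. Extend $\pi$ linearly to $\C^m$. For $\nu\in\{\nu_0,\nu_1\}$ put
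\[
\mathcal L_\nu F(z):=\Big(\int|DF(z+\pi(\zeta))|^2\,d\nu^{\otimes m}(\zeta)\Big)^{1/2},\qquad z\in T_\Omega .
\]
Thus $g(F_y)(x)=\mathcal L_{\nu_0}F(x+iy)$.

\begin{prop}\label{prop:point}
For holomorphic $F$, we have $g(F_y)(x)\lesssim S(F_y)(x)\lesssim\mathcal L_{\nu_1}F(x+iy)$.
\end{prop}

\begin{proof}
Let $\rho_\bt$ be the density of the image under $\pi$ of the uniform probability measure on $\prod_j(-t_j,t_j)$. It is constant on $R(\bt)$ if $m=n$. If $m>n$, it is even, and $\rho_\bt^{1/(m-n)}$ is concave on $R(\bt)$ by Brunn's theorem. In both cases $\rho_\bt\le\rho_\bt(0)$ on $R(\bt)$, and $\rho_\bt\ge2^{n-m}\rho_\bt(0)$ on $\frac12R(\bt)$. Therefore $\rho_\bt\lesssim|R(\bt)|^{-1}1_{R(\bt)}\lesssim\rho_{2\bt}$, and
\[
\int_{\{|s_j|<t_j\ \forall j\}}|DF_y(x+\pi(\mathbf s+i\bt))|^2\,d\mathbf s\,d\bt\lesssim S(F_y)(x)^2\lesssim\mathcal L_{\nu_1}F(x+iy)^2 .
\]
The left side dominates a multiple of $g(F_y)(x)^2$. To see this, apply the mean value inequality on the product of the discs $|\zeta_j-it_j|<t_j/2$, and integrate against $\bt\,d\bt$.
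\end{proof}

We use the classical fact \cite{Cal,FS} that, for $0<p<\infty$ and $f$ in $H^p$ of the upper half-plane,
\begin{equation}\label{eq:one}
\|f\|_{L^p(\R)}\approx\Big\|\Big(\int|f'(\cdot+\zeta)|^2\,d\nu(\zeta)\Big)^{1/2}\Big\|_{L^p(\R)},\qquad\nu\in\{\nu_0,\nu_1\}.
\end{equation}
It extends to Hilbert space valued $f=(f_k)$: apply it to finite sums $\sum\pm f_k$, and use the Khintchine--Kahane inequalities and monotone convergence.

\begin{prop}\label{prop:LP}
If $F\in H^p(T_\Omega)$, then $\|\mathcal L_\nu F(\cdot+iy)\|_p\approx\|F(\cdot+iy)\|_p$, uniformly in $y\in\Omega$.
\end{prop}

\begin{proof}
We use induction on $m$, without requiring the $e_j$ to span $\R^n$. For almost every $x\in e_1^\perp$, the function $\zeta\mapsto F_y(x+\zeta e_1)$ is bounded and has boundary values in $L^p$. It therefore lies in $H^p$ of the half-plane. Now \eqref{eq:one} and Fubini's theorem give the case $m=1$.

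For $m>1$, let $\mathcal K$ be a compact subset of the open half-plane. The function $z\mapsto(\partial_{e_m}F(z+\zeta e_m))_{\zeta\in\mathcal K}$ is holomorphic with values in a vector-valued $L^2(\mathcal K,\nu)$. It belongs to $H^p(T_\Omega)$ by the case $m=1$. Apply the inductive hypothesis to it, let $\mathcal K$ increase to the half-plane, and use the case $m=1$ once more.
\end{proof}

The next proof uses the alternating sums of \cite[Section 6]{FGWW}.

\begin{prop}\label{prop:converse}
If $F$ is holomorphic and vanishes at infinity, then $\|F\|_{H^p}\lesssim\sup_{y\in\Omega}\|g(F_y)\|_p$.
\end{prop}

\begin{proof}
Let $B$ be the supremum, assumed finite. Fix $y_0\in\Omega$, and choose $\varepsilon>0$ with $y_1=y_0-\pi(\varepsilon,\dots,\varepsilon)\in\Omega$. For $T>0$ put
\[
H(z):=\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}F_{y_0}\Big(z+iT\sum_{j\in I}e_j\Big)=(-i)^m\int_{[\varepsilon,T+\varepsilon]^m}DF_{y_1}(z+i\pi(\bt))\,d\bt .
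\]
By the Cauchy--Schwarz inequality, $|H(z)|\le(\log(1+T/\varepsilon))^{m/2}\mathcal L_{\nu_0}F(z+iy_1)$. So $H\in H^p(T_\Omega)$. Proposition \ref{prop:LP} and the first formula for $H$ now give $\|H\|_{H^p}\lesssim B$, with a constant independent of $T$ and $y_0$.

Since $\overline\Omega$ contains no line, $\sum_{j\in I}e_j\ne0$ for $I\ne\emptyset$. Hence $H\to F_{y_0}$ pointwise as $T\to\infty$. Fatou's lemma gives $\|F_{y_0}\|_{H^p}\lesssim B$ for every $y_0\in\Omega$, which is the assertion.
\end{proof}

These three propositions, with Proposition \ref{prop:basic}(2), prove Remark \ref{rem:one}(3).

\section{Proof of the equivalence of the characterizations}\label{sec:proof}

We now prove Theorem \ref{thm:equiv}. Each step comes with the corresponding norm estimate.

\smallskip\noindent\textbf{(1) is equivalent to (2).} This follows from Proposition \ref{prop:suff} and the inequality $|F(x+iy)|\le\NN^\beta(F)(x)$.

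\smallskip\noindent\textbf{(1) implies (3).} The function $F$ vanishes at infinity by Proposition \ref{prop:basic}. For a compact subset $\mathcal K$ of the open half-plane, let $\mathbf F(z)=(DF(z+\pi(\zeta)))_{\zeta\in\mathcal K^m}$, with values in $L^2(\mathcal K^m,\nu_1^{\otimes m})$. Propositions \ref{prop:suff} and \ref{prop:LP} give
\[
\|\NN^0(\mathbf F)\|_p\lesssim\|\mathbf F\|_{H^p}\lesssim\|F\|_{H^p}.
\]
Let $\mathcal K$ increase to the half-plane and use Proposition \ref{prop:point}. We obtain $\|\mathbb S(F)\|_p\lesssim\|F\|_{H^p}$.

\smallskip\noindent\textbf{(3) implies (4).} By Proposition \ref{prop:point}, $\mathbb G(F)\lesssim\mathbb S(F)$ pointwise.

\smallskip\noindent\textbf{(4) implies (1).} Apply Proposition \ref{prop:converse}, noting that $g(F_y)\le\mathbb G(F)$. \qed

\smallskip
It remains to justify Remark \ref{rem:one}(1). Let $\Omega=\pi(\R_+^m)$. Then $y\pm w\in\Omega$ exactly when $y=\pi(\bt)$ and $w\in R(\bt)$ for some $\bt\in\R_+^m$. So $\NN^\beta$ is the maximal function of \cite{FGWW}. The square functions of \cite{FGWW} are $2^{m/2}g(F_y)$ and $2^{m/2}S(F_y)$ with $y=0$. The zonotope $R(\bt)$ has volume $2^n\sum_{|I|=n}|\det(e_j)_{j\in I}|\prod_{j\in I}t_j$, so $t_1\cdots t_m/|R(\bt)|$ is nondecreasing in each $t_j$. For $y=\pi(\mathbf r)$, the substitution $\bt\mapsto\bt-\mathbf r$ therefore shows that $g(F_y)$ and $S(F_y)$ do not exceed their values at $y=0$. By Fatou's lemma, those values are the suprema.

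\section{Failure of the unrestricted Fatou theorem}\label{sec:fatou}

In this section $\mathcal C\subset E$ is a connected set with more than one point, and $\mathbb T=\R/\mathbb Z$.

Let $\mathbb X$ be a torus with Haar probability measure $\mathbb P$ and expectation $\E$, and let $\Theta:\R^n\to\mathbb X$ be a continuous homomorphism. Each character $\psi$ of $\mathbb X$ has a \emph{frequency} $\xi_\psi\in\R^n$, defined by $\psi(\Theta x)=e^{2\pi i\xi_\psi\cdot x}$. For a trigonometric polynomial $f=\sum c_\psi\psi$ put
\[
f^{[y]}:=\sum c_\psi e^{-2\pi\xi_\psi\cdot y}\psi .
\]
The map $f\mapsto f^{[y]}$ is multiplicative. For $\omega\in\mathbb X$, the entire extension of $x\mapsto f(\omega+\Theta x)$ takes the value $f^{[y]}(\omega+\Theta x)$ at $x+iy$. We shall deduce Theorem \ref{thm:fatou} from the following statement.

\begin{prop}\label{prop:block}
There are constants $c,C>0$ such that, for every large integer $J$, there exist $\mathbb X$, $\Theta$, a trigonometric polynomial $\Phi$ on $\mathbb X$ and a finite set $Y\subset\Omega$ with the following properties:
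\begin{enumerate}
\item[(a)] all frequencies of $\Phi$ are interior to $\Omega^*$;
\item[(b)] $U:=1+\re\Phi>0$, and $|\E\log U|+\E(\log U)^2\le C/J$;
\item[(c)] $\mathbb P\big(\max_{y\in Y}\re\Phi^{[y]}\ge c\big)\ge cJ^{-1/2}$.
\end{enumerate}
\end{prop}

\subsection{A tiling with quadratic error}
For $\theta=(\theta^1,\theta^2,\theta^3)\in\mathbb T^3$, let $d_l=\lfloor3\theta^l\rfloor\in\mathbb Z/3\mathbb Z$. With indices taken modulo $3$, put
\[
B_l:=\{\theta:d_{l+1}-d_{l+2}=1\},\qquad\varphi(\theta):=e^{2\pi i(\theta^1+2\theta^2+3\theta^3)}.
\]
Note that $1_{B_l}$ does not depend on $\theta^l$. Let $\mu_t$ be the uniform probability measure on $\{\theta^1+\theta^2+\theta^3=t\}$. Under $\mu_t$ any two coordinates are independent and uniform. Hence $\mu_t(B_l)=1/3$ and $\int\varphi\,d\mu_t=0$.

Call $\theta$ \emph{regular} if $d_1+d_2+d_3\ne0$. Consecutive members of the triple $(d_{l+1}-d_{l+2})_l$ differ by $d_1+d_2+d_3$. So a regular $\theta$ lies in exactly one $B_l$, and we set $\iota(\theta)=l$. For other $\theta$ we set $\iota(\theta)=1$. Put $\rho=e^{-2\pi}$.

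\begin{lem}\label{lem:tile}
There is $b>0$ such that, for all small $|t|$,
\[
\mu_t(\theta\text{ is not regular})\le9t^2,\qquad\re\int\rho^{\iota}\varphi\,d\mu_t\ge4b .
\]
\end{lem}

\begin{proof}
Let $r_l\in[0,1)$ be the fractional part of $3\theta^l$. If $\theta$ is not regular, then $r_1+r_2+r_3\equiv3t\pmod3$. For small $t\ge0$ this forces $r_1,r_2\le3t$. For small $t<0$ it forces $1-r_1,1-r_2\le3|t|$. This proves the first bound.

Let $\lambda=e^{2\pi i/3}$ and $I_k=\int_0^{1/3}e^{2\pi iks}\,ds$. Then $|I_1|^2=3/(4\pi^2)$ and $I_1I_2=-3/(8\pi^2)$. Eliminating $\theta^l$, we find $\int_{B_l}\varphi\,d\mu_t=e^{2\pi ilt}c_l$, where
\[
(c_1,c_2,c_3)=3\lambda\big(I_1I_2,\ |I_1|^2,\ \overline{I_1I_2}\big)=\frac{9\lambda}{8\pi^2}(-1,2,-1).
\]
So, as $t\to0$, the real part in the statement tends to $\re\sum_l\rho^lc_l=\frac9{16\pi^2}\rho(1-\rho)^2>0$.
\end{proof}

\subsection{The branching process and an analytic cut-off}
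Let $\mathcal W$ be the set of words in the letters $1,2,3$ of length less than $J$, and let $N=\#\mathcal W$. Order $\mathcal W$ linearly, with shorter words first. Words of length $J$ are called \emph{leaves}. We write $Q'\preceq Q$ if $Q'$ is an initial segment of $Q$. Let
\[
\mathbb X:=\big\{(t,(\theta_Q)_{Q\in\mathcal W})\in\mathbb T\times(\mathbb T^3)^{\mathcal W}:\ \theta_Q^1+\theta_Q^2+\theta_Q^3=t\text{ for all }Q\big\}.
\]
Given $t$, the $\theta_Q$ are independent with law $\mu_t$. We write $\E_t$ for the conditional expectation. Put
\[
\varphi_Q:=\varphi(\theta_Q),\qquad\chi_Q:=\prod_{Q'l\preceq Q}1_{B_l}(\theta_{Q'}),\qquad Z:=\sum_{Q\in\mathcal W}\chi_Q .
\]
Given $t$, the numbers $Z_j=\sum_{|Q|=j}\chi_Q$ form a branching process whose offspring number has mean one and is at most three. Expanding the $k$-th power gives $\E_t(Z_{j+1}^k\mid Z_j)\le Z_j^k+C_kZ_j^{k-1}$ for $k\ge2$. Induction on $k$ then gives $\E_tZ_j^k\le C_kJ^{k-1}$. By H\"older's inequality,
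\begin{equation}\label{eq:GW}
\E_tZ=J,\qquad\E Z^k\le C_kJ^{2k-1}.
\end{equation}

Let $0<\delta<1$. In the definition of $\chi_Q$, replace each $1_{B_l}$ by a Fej\'er mean in the two variables on which it depends. This gives trigonometric polynomials $0\le W_Q\le1$. If the degree is large enough, then
\begin{equation}\label{eq:W}
\E_t|W_Q-\chi_Q|\le\delta\qquad\text{for all }t\text{ and }Q .
\end{equation}

The homomorphism will be $\Theta x=(\tau\cdot x,(\xi_Q^l\cdot x)_{Q,l})$, where the vectors $\xi_Q^l$ satisfy $\xi_Q^1+\xi_Q^2+\xi_Q^3=\tau$ and are chosen one word at a time. We say that a function \emph{precedes $Q$} if it depends only on $t$ and the $\theta_{Q'}$ with $Q'<Q$. Frequencies of polynomials preceding $Q$ are defined once the $\xi^l_{Q'}$, $Q'<Q$, have been chosen.

\begin{lem}\label{lem:outer}
Let $y\in K$, and let $u\ge0$ be a continuous function preceding $Q$. There is a trigonometric polynomial $O$ preceding $Q$, whose frequencies satisfy $\xi_\psi\cdot y\ge0$, such that
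\[
|O|\le e^{-u},\qquad|O^{[y]}|\le1,\qquad\E_t|O^{[y]}-1|^2\le C(\E u^2+\delta^2)\quad\text{for every }t .
\]
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
We work on the torus of the variables preceding $Q$. Choose a real polynomial $\tilde u=\sum c_\psi\psi$ with $u+\delta\le\tilde u\le u+2\delta$, and put $h=\sum(1+\operatorname{sgn}(\xi_\psi\cdot y))c_\psi\psi$. Then $\re h=\tilde u$. Also $\re h^{[y]}\ge\delta$, since $\re h^{[y]}$ is a Poisson average of $\tilde u$ along the flow $\omega\mapsto\omega+\Theta(sy)$. Let $O$ be a sufficiently long partial sum of the series for $e^{-h}$. It satisfies the first two bounds, and $|O^{[y]}-1|\le|h^{[y]}|+\delta$.

Let $k=h^{[y]}$, and let $\dot k$ be its derivative along the flow. Parseval's identity gives $\E|k|^2+\E|\dot k|^2\le C\E\tilde u^2$. Since $\tau\cdot y=1$, the flow increases $t$ at unit speed, and it carries the conditional measures to one another. Thus $\frac d{dt}\E_t|k|^2=2\re\E_t(\bar k\dot k)$. It follows that $\max_t\E_t|k|^2\le\E|k|^2+2\E|k\dot k|\le C\E\tilde u^2$.
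\end{proof}

\subsection{The inductive construction}
Let $\Lambda\ge2$ be a constant to be fixed later, and put $\gamma=1/(\Lambda J)$. The polynomial $W_Q$ involves only the coordinates $\theta_{Q'}^k$ with $Q'l\preceq Q$ and $k\ne l$. Hence we can fix $0<\varepsilon\le\delta$, before choosing any vectors, with the following property. If $|\xi_{Q'}^k\cdot y|\le\varepsilon$ for all these coordinates, then
\begin{equation}\label{eq:inv}
|W_Q^{[y]}-W_Q|\le\delta,\qquad|\xi_\psi\cdot y|\le\tfrac12\ \text{ for all characters }\psi\text{ in }W_Q .
\end{equation}

We shall attach to every word $Q$ of length at most $J$ a point $y_Q\in\mathcal C$ and a neighborhood $V_Q$ of $y_Q$ in $K$. To every $Q\in\mathcal W$ we also attach the vectors $\xi_Q^l$ and a polynomial $f_Q$ preceding $Q$. For the empty word take any $y_\emptyset\in\mathcal C$ and $V_\emptyset=K$.

Let $Q\in\mathcal W$, and suppose that all earlier words have been treated. Then $y_Q$ and $V_Q$ are known, \eqref{eq:inv} holds for $y\in V_Q$ by Step 3 below, and
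\[
U_Q:=1+\gamma\re\sum_{Q'<Q}f_{Q'}\varphi_{Q'}>0 .
\]

\smallskip\noindent\emph{Step 1: the amplitude.} Apply Lemma \ref{lem:outer} with $y=y_Q$ and $u=u_Q:=\log^+(W_Q/U_Q)$. Call the result $O_Q$, and put $f_Q=W_QO_Q$. Then
\begin{equation}\label{eq:f}
|f_Q|\le\min(W_Q,U_Q).
\end{equation}
In particular, the next partial sum is at least $(1-\gamma)U_Q>0$. The frequencies of $f_Q$ satisfy $\xi_\psi\cdot y_Q\ge-1/2$.

\smallskip\noindent\emph{Step 2: the frequency.} Choose a neighborhood $V_Q'\subset V_Q$ of $y_Q$ which does not contain all of $\mathcal C$, and such that $|f_Q^{[y]}-f_Q^{[y_Q]}|\le\delta$ for $y\in V_Q'$. Choose $L>3$ so that $e^{-2\pi L}$ times the sum of the moduli of the coefficients of $f_Q$ is at most $\delta$. Apply Lemma \ref{lem:cap} at $y_Q$ to the frequencies of $f_Q$, with the neighborhood $V_Q'$. It gives a vector $\ell_Q$ such that $\ell_Q\cdot y_Q<1$ and $\ell_Q\cdot y>L$ on $K\setminus V_Q'$. Moreover, for each character $\psi$ in $f_Q$,
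\begin{equation}\label{eq:ell}
(\ell_Q+\xi_\psi)\cdot y>0\ \text{ on }K,\qquad(\ell_Q+\xi_\psi)\cdot y>L\ \text{ on }K\setminus V_Q' .
\end{equation}

\smallskip\noindent\emph{Step 3: the children.} Since $\mathcal C$ is connected, there are $y_{Q1},y_{Q2},y_{Q3}\in\mathcal C$ with $\ell_Q\cdot y_{Ql}=l$. They lie in $V_Q'$ because $L>3$. Three distinct extreme points of $K$ are not collinear, so these vectors are linearly independent. Choose $\xi_Q^3$ with $\xi_Q^3\cdot y_{Ql}=\delta_{3l}$, and put
\[
\xi_Q^2:=\ell_Q-\tau-2\xi_Q^3,\qquad\xi_Q^1:=\tau-\xi_Q^2-\xi_Q^3 .
\]
Then $\xi_Q^k\cdot y_{Ql}=\delta_{kl}$ (Kronecker's symbol), and the frequency of $\varphi_Q$ is $\ell_Q$. Finally, choose pairwise disjoint neighborhoods $V_{Ql}\subset V_Q'$ of the $y_{Ql}$ on which $|\xi_Q^k\cdot y-\delta_{kl}|\le\varepsilon$ for $k=1,2,3$. This completes the inductive step.

\smallskip
Put $\Phi=\gamma\sum_{Q\in\mathcal W}f_Q\varphi_Q$. From now on, $o(1)$ denotes a quantity which tends to $0$ as $\delta\to0$, with $J$ and $\Lambda$ fixed.

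Let $\sigma$ be a leaf. If $Q\not\preceq\sigma$, then $y_\sigma\notin V_Q$, so $|(f_Q\varphi_Q)^{[y_\sigma]}|\le\delta$ by \eqref{eq:ell}. If $Ql\preceq\sigma$, then $y_\sigma\in V_{Ql}\subset V'_Q$ and $|\ell_Q\cdot y_\sigma-l|\le6\varepsilon$. Using Step 2, \eqref{eq:inv} and $|O_Q^{[y_Q]}|\le1$, we conclude that, uniformly on $\mathbb X$,
\begin{equation}\label{eq:branch}
\Phi^{[y_\sigma]}=\gamma\sum_{Ql\preceq\sigma}\rho^l\varphi_QW_QO_Q^{[y_Q]}+o(1).
\end{equation}

\subsection{Proof of Proposition \ref{prop:block}}
Property (a) follows from \eqref{eq:ell}. Below, $C$ denotes absolute constants.

\smallskip\noindent\emph{Proof of \textup{(b)}.} Put $X_Q=\gamma\re(f_Q\varphi_Q)/U_Q$. Then $U_Q=\prod_{Q'<Q}(1+X_{Q'})$ and $U=\prod_Q(1+X_Q)$. The $X_Q$ are martingale differences, since $f_Q/U_Q$ precedes $Q$ and $\int\varphi\,d\mu_t=0$.

By \eqref{eq:f}, $|X_Q|\le\gamma\le1/2$, so $U_Q\ge2^{-N}$. Using \eqref{eq:f} again, $|X_Q|\le\gamma\min(1,2^NW_Q)$. By \eqref{eq:W}, the sum $\Sigma=\sum_QX_Q^2$ is therefore at most $\gamma^2Z+\mathcal E$, where $0\le\mathcal E\le N$ and $\E\mathcal E=o(1)$. For small $\delta$, \eqref{eq:GW} gives
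\[
\E\Sigma^k\le C\Lambda^{-2k}J^{-1},\qquad k=1,2,4 .
\]
Let $L^*$ be the maximum of $|\log U|$ and all the $|\log U_Q|$. We have $|\log(1+X)-X|\le X^2$ for $|X|\le1/2$. So the Burkholder--Gundy inequality \cite{Bu} gives
\begin{equation}\label{eq:L}
\E(L^*)^{2k}\le C\big(\E\Sigma^k+\E\Sigma^{2k}\big)\le C\Lambda^{-2k}J^{-1},\qquad k=1,2 .
\end{equation}
Also $|\E\log U|\le\E\Sigma\le C/J$. This proves (b).

\smallskip\noindent\emph{Proof of \textup{(c)}.} We have $u_Q\le\min(L^*,2^NW_Q)$. By \eqref{eq:W}, the Cauchy--Schwarz inequality, \eqref{eq:GW} and \eqref{eq:L},
\[
\sum_Q\E u_Q^2\le\E\big(Z(L^*)^2\big)+o(1)\le CJ\Lambda^{-2}+o(1).
\]
Let $\mathcal D=\sum_Q\chi_Q|W_QO_Q^{[y_Q]}-1|$. By \eqref{eq:W} and Lemma \ref{lem:outer}, for every $t$,
\[
\E_t\mathcal D\le(\E_tZ)^{1/2}\Big(\sum_Q\E_t|O_Q^{[y_Q]}-1|^2\Big)^{1/2}+o(1)\le CJ/\Lambda+o(1).
\]
Now fix $\Lambda$, independently of $J$, so that $\E_t\mathcal D\le bJ/10$ for small $\delta$.

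Let $|t|\le1/(10\sqrt J)$. Define a random branch by $Q_0=\emptyset$ and $Q_{j+1}=Q_jl_j$, where $l_j=\iota(\theta_{Q_j})$, and let $\sigma=Q_J$. The word $Q_j$ is determined by the variables of shorter words. Hence, given $t$, the points $\theta_{Q_0},\dots,\theta_{Q_{J-1}}$ are independent with law $\mu_t$. For large $J$, each of the following events has conditional probability at least $9/10$:
\begin{itemize}
\item all the $\theta_{Q_j}$ are regular, so that all $\chi_{Q_j}=1$ (Lemma \ref{lem:tile});
\item $\re\sum_{j<J}\rho^{l_j}\varphi_{Q_j}\ge3bJ$ (Lemma \ref{lem:tile} and Chebyshev's inequality);
\item $\mathcal D\le bJ$ (Markov's inequality).
\end{itemize}
On their intersection, \eqref{eq:branch} gives $\re\Phi^{[y_\sigma]}\ge2b/\Lambda-o(1)$. Integrating in $t$ proves (c) with $Y=\{y_\sigma:\sigma\text{ a leaf}\}$, once $\delta$ is small. By continuity we may move these points slightly into $\Omega$, at the cost of decreasing $c$. \qed

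\subsection{Proofs of Theorem \ref{thm:fatou} and Corollary \ref{cor:semi}}
For $k\ge k_0$, apply Proposition \ref{prop:block} with $J=k^2$ to obtain $\mathbb X_k,\Theta_k,\Phi_k,Y_k$. By (a), we may add to $Y_k$ a point $y$ with $|\Phi_k^{[y]}|\le1/k$. Choose $\omega_k\in\mathbb X_k$ independently and uniformly, and let $H_k$ be the entire extension of $x\mapsto\Phi_k(\omega_k+\Theta_kx)$.

We form a Riesz product, with scales $\lambda_k$ to be chosen. Start from $F_{k_0-1}=\Pi_{k_0-1}=1$, and put
\[
F_k(z)=F_{k-1}(z)+\Pi_{k-1}(z)H_k(\lambda_kz),\qquad\Pi_k(x)=\Pi_{k-1}(x)\big(1+\re H_k(\lambda_kx)\big),
\]
where $\Pi_k$ is extended from $\R^n$ to an entire function. Then $\re F_k=\Pi_k>0$ on $\R^n$. All these functions are finite exponential sums, whose possible frequencies and coefficient bounds do not depend on the $\omega_j$. By (a), we can therefore choose nonrandom $\lambda_k$, successively, so large that the following hold.
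\begin{enumerate}
\item[(i)] The frequencies of $F_k-F_{k-1}$ are interior to $\Omega^*$. Moreover $|F_k-F_{k-1}|\le2^{-k}$ at $x+iy\in T_\Omega$ whenever $|y|\ge1/k$ or $y\in\lambda_j^{-1}Y_j$ for some $j<k$.
\item[(ii)] For $y\in\lambda_k^{-1}Y_k$ we have $|y|\le1/k$ and, for all $x$,
\[
\big|F_k(x+iy)-F_{k-1}(x)-\Pi_{k-1}(x)H_k(\lambda_k(x+iy))\big|\le1/k .
\]
\end{enumerate}
By (i), $F_k\in\mathcal A$. So $\re F_k(x+iy)=P_{i,y}\Pi_k(x)\ge0$ on $T_\Omega$. Also by (i), $F_k$ converges locally uniformly to a holomorphic function $F$. Then $\re F\ge0$, and for $y\in Y_k$,
\begin{equation}\label{eq:final}
\Big|\re F(x+iy/\lambda_k)-\Pi_{k-1}(x)\big(1+\re\Phi_k^{[y]}(\omega_k+\Theta_k(\lambda_kx))\big)\Big|\le\frac1k+2^{-k}.
\end{equation}

Fix $x$. The points $\omega_k+\Theta_k(\lambda_kx)$ are independent and uniform. By (b), $\log\Pi_k(x)$ is a sum of independent variables whose means and variances are $O(k^{-2})$. Hence $\Pi_k(x)$ converges almost surely to a limit $\Pi(x)\in(0,\infty)$. The event in (c) has probability at least $c/k$, so by the second Borel--Cantelli lemma it almost surely occurs for infinitely many $k$. Now \eqref{eq:final} gives, almost surely,
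\[
\liminf_{\Omega\ni y\to0}\re F(x+iy)\le\Pi(x)<(1+c)\Pi(x)\le\limsup_{\Omega\ni y\to0}\re F(x+iy).
\]
By Fubini's theorem, for some choice of the $\omega_k$ this holds for almost every $x$. The function $G=e^{-F}$ is then as required. The last assertion of Theorem \ref{thm:fatou} follows from Proposition \ref{prop:baire}. \qed

\begin{proof}[Proof of Corollary \ref{cor:semi}]
Theorem \ref{thm:equiv} shows that (a) implies (b), and Proposition \ref{prop:baire} shows that (b) implies (c). The set $E$ is semialgebraic by the Tarski--Seidenberg theorem, so it has finitely many connected components \cite[Chapter 2]{BCR}. If (c) holds, each component is a point by Theorem \ref{thm:fatou}. Hence $E$ is finite and $\Omega$ is polyhedral.
\end{proof}

\section{A cone with critical exponent two}\label{sec:two}

Write points of $\R^4$ as $(y_1,y_2,y')$ with $y'\in\R^2$, and put $\theta_j=(\cos j,\sin j)$. Let $\Omega$ be the interior of the convex cone generated by the vectors
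\[
(2^j,2^{-j},\theta),\qquad j\in\mathbb Z,\quad\theta\in\{\pm\theta_j,\pm\theta_j^\perp\}.
\]
We call $j$ the \emph{index} of such a generator. The generators lie on the boundary of the light cone $\{y_1,y_2\ge0,\ |y'|^2\le y_1y_2\}$, so they span extreme rays of $\overline\Omega$. We show that this cone has the property stated in Theorem \ref{thm:two}.

\subsection{The case $p\ge2$}
Put $\mathcal V_j=\{(2^j,2^{-j},\pm2,0),(2^j,2^{-j},0,\pm2)\}$ and $\mathcal V=\bigcup_j\mathcal V_j$. The operator $M_{\mathcal V}$ is bounded on $L^p$, because directions whose nonzero coordinates are signed powers of two give a bounded maximal operator \cite{Car}.

For $\xi\in\Omega^*$ put $a_j=2^j\xi_1+2^{-j}\xi_2$. Then $|\xi'|\le\sqrt2\,a_l$ for every $l$, and $\xi_1,\xi_2\ge0$. Suppose that $u\cdot\xi<0$ for some $u\in\mathcal V_j$. Then $a_j<2|\xi'|\le3a_{j\pm2}$, which gives $1/44<4^j\xi_1/\xi_2<44$.

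Choose $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/44,44]$, and let $\Delta_j$ be the multiplier with symbol $\psi(4^j\xi_1/\xi_2)$. The Marcinkiewicz multiplier theorem, applied to $\sum\pm\Delta_j$, gives $\|(\sum_j|\Delta_jf|^2)^{1/2}\|_p\lesssim\|f\|_p$. Since $p\ge2$,
\begin{equation}\label{eq:lp}
\sum_j\|\Delta_jf\|_p^p\lesssim\|f\|_p^p .
\end{equation}

A generator $v$ of index $j$ is a convex combination $\sum_{u\in\mathcal V_j}c_uu$. For $\zeta$ as in \eqref{eq:cara}, put $P=P_{\zeta,v}$ and $\widetilde P=\prod_uP_{c_u\zeta,u}$. Their symbols agree wherever $u\cdot\xi\ge0$ for all $u\in\mathcal V_j$. Hence, on functions with spectrum in $\Omega^*$,
\begin{equation}\label{eq:split}
P=\widetilde P+(P-\widetilde P)\Delta_j .
\end{equation}
By \eqref{eq:PM}, $|\widetilde Pf|\lesssim M_{\mathcal V}^4f$ and $|(P-\widetilde P)f|\lesssim\mathcal M_jf$. Here $\mathcal M_j$ is the sum of $M_{\mathcal V}^4$ and the operators $M_v$ for the four generators of index $j$. The $\mathcal M_j$ are uniformly bounded on $L^p$.

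First let $F\in\mathcal A\cap H^2\cap H^p$, and put $f=F|_{\R^4}$. Then $f$ has spectrum in $\Omega^*$ \cite[Chapter III, Theorem 3.1]{SW}. The decomposition \eqref{eq:cara} holds with generators $v_k$, and then
\[
F(x+\beta w+iy)=P_{\zeta_1,v_1}\cdots P_{\zeta_8,v_8}f(x).
\]
By continuity, countably many choices of the parameters suffice to compute $\NN^\beta(F)$. Insert \eqref{eq:split} in each factor and expand, using the fact that multipliers commute. We get, almost everywhere,
\[
\NN^\beta(F)\lesssim\sum_{a=0}^8M_{\mathcal V}^{4(8-a)}h_a,\qquad h_a^p:=\sum_{j_1,\dots,j_a}\big(\mathcal M_{j_1}\cdots\mathcal M_{j_a}\Delta_{j_1}\cdots\Delta_{j_a}f\big)^p,
\]
with $h_0=|f|$. Repeated use of \eqref{eq:lp} gives $\|h_a\|_p\lesssim\|f\|_p$. Hence $\|\NN^\beta(F)\|_p\lesssim\|F\|_{H^p}$.

For general $F\in H^p$, fix $y_*\in\Omega$, apply this to $\Psi(\varepsilon z)F(z+i\varepsilon y_*)$, and let $\varepsilon\to0$. Thus (1) implies (2), and the converse is trivial.

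\subsection{The case $p<2$}
Suppose that (1) implies (2). By Proposition \ref{prop:baire}, \eqref{eq:max} holds for this $p$, and so does \eqref{eq:meyer}.

Let $0<\delta,\varepsilon<1$. Besicovitch's construction \cite[Chapter X, \S1]{St93} gives planar rectangles $R_1,\dots,R_N$ of size $1\times N^{-1}$ with $|\bigcup R_k|<\delta$, whose translates $\widetilde R_k$ by two units in the long direction are disjoint. The $\theta_j$ are dense in the circle. After small rotations we may therefore assume that $R_k$ is parallel to $\theta_{j_k}$, with distinct $j_k$, and that $|\bigcup\widetilde R_k|>1/2$. Put $v_k=(2^{j_k},2^{-j_k},\theta_{j_k})$. The normalization of the $v_k$ does not affect \eqref{eq:meyer}.

Let $\Sigma_k$ be the infinite strip extending $R_k$, and let $s_k$ be the coordinate along it, measured from the center of $R_k$. For large $L$ define
\[
\phi_k:=1_{R_k}+\varepsilon(1+s_k^2)^{-1}1_{\Sigma_k}+L^{-3}\qquad\text{on }[-L/2,L/2)^2 .
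\]
Extend $\phi_k$ periodically and regard it as a function of $x'$ on $\R^4$.

For $x'\in\widetilde R_k$, the Poisson kernel defining $P_{i,v_k}$ gives mass at least $c=1/(10\pi)$ to $R_k$, where $\log\phi_k\ge0$. On the rest of the line within distance $L/4$, we have $\log\phi_k\ge\log\varepsilon-\log(1+s_k^2)$. The remaining part of the line contributes at least $-CL^{-1}\log L$. Hence
\[
P_{i,v_k}\log\phi_k\ge(1-c)\log\varepsilon-C\qquad\text{on }\widetilde R_k .
\]
On the other hand, the triangle inequality in $\ell^{2/p}$ and H\"older's inequality give
\[
\int_{[-L/2,L/2)^2}\Big(\sum_k\phi_k^{2/p}\Big)^{p/2}\le\int\Big(\sum_k1_{R_k}\Big)^{p/2}+\pi\varepsilon+\frac NL\le\delta^{1-p/2}+\pi\varepsilon+\frac NL .
\]
Apply \eqref{eq:meyer}, let $L\to\infty$, and then let $\delta\to0$. We obtain $\varepsilon^{1-c}\le CA\varepsilon$, which is false for small $\varepsilon$. This proves Theorem \ref{thm:two}. \qed

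\end{document}
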